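\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{Approximate Counting of $k$-Paths in $O^*(2^k)$ Time:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two recent papers show that the number of directed $k$-paths can be estimated
within a factor $1\pm\varepsilon$, with error probability at most $\delta$, in
$O^*(2^k\varepsilon^{-2}\log(1/\delta))$ time.  Both proofs analyze a random
projection of a tensor indexed by walks.  We give a short, self-contained proof
without this projection.  We replace each addition $u+v$ of a dynamic program
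by $u+Uv$, where $U$ is a random cyclic shift with random signs, and analyze the
result by one induction over the gates.
\end{abstract}

\section{Introduction}

In a directed graph, a \emph{$k$-path} is a walk that visits $k$ vertices, none
of them twice.  Color-coding~\cite{AYZ} finds one in single-exponential time,
and the algebraic method of Koutis~\cite{Koutis} and Williams~\cite{Williams}
does so in randomized $O^*(2^k)$ time.  The notation $O^*$ hides polynomial
factors in $k$ and the size of the instance, and we read $\log(1/\delta)$ as at
least $1$.  Computing the exact number of $k$-paths is
$\#\mathrm W[1]$-hard~\cite{FG}, but Koutis and Williams~\cite{KW} conjectured
that approximating it takes only $O^*(2^k)$ time.

The base of the exponential for approximate counting fell from
$2e$~\cite{ADHHS} to $4$~\cite{BDH} and then to $2.619$~\cite{LSZ}.  In
September 2026, the conjecture was proved by Koana~\cite{Koana} and by Panolan,
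Saurabh, Zehavi, and Xue~\cite{PSZX}.  We give a simpler proof of their result.

\begin{restatable}{theorem}{pathsthm}
\label{thm:paths}
There is a randomized algorithm that takes a simple directed graph, an integer
$k\geq1$, and $\varepsilon,\delta\in(0,1)$, runs in
$O^*(2^k\varepsilon^{-2}\log(1/\delta))$ time, and with probability at least
$1-\delta$ outputs the number of $k$-paths up to a factor $1\pm\varepsilon$.
\end{restatable}

As in~\cite{Koana}, we derive this from a statement about circuits.  A
\emph{skew circuit} builds a polynomial from $0$ and $1$ by additions and by
multiplications with single variables.  Write $N(P)$ for the sum of the
coefficients of the multilinear monomials of $P$.

\begin{restatable}{theorem}{circuitthm}
\label{thm:circuit}
There is a randomized algorithm that takes a homogeneous skew circuit of degree
$k\geq1$ computing a polynomial $P$, and $\varepsilon,\delta\in(0,1)$, runs in
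$O^*(2^k\varepsilon^{-2}\log(1/\delta))$ time, and with probability at least
$1-\delta$ outputs $N(P)$ up to a factor $1\pm\varepsilon$.
\end{restatable}

This contains \cite[Theorem~2]{Koana}, which counts the multilinear monomials
of a noncommutative polynomial computed by a homogeneous right-skew circuit with
all coefficients in $\{0,1\}$.  Indeed, that count equals $N(P)$ for the
polynomial $P$ obtained by letting the variables commute.

The idea is as follows.  Give each vertex a random sign vector of length $k$.
The determinant of the vectors along a walk is zero if the walk repeats a
vertex, and otherwise its square has mean $k!$.  We therefore want the sum of
the \emph{squared} determinants, whereas the natural $O^*(2^k)$ dynamic program
sums the determinants themselves.  If its values were vectors, and the two
operands of every addition were orthogonal, then by Pythagoras the squared
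length of its output would be the sum we want.  We make the operands nearly
orthogonal by applying a random isometry to one of them.

\paragraph{Related work.}
The squared-determinant estimator is due to Brand, Dell, and
Husfeldt~\cite{BDH}, who evaluate it exactly in $O^*(4^k)$ time.  The plan of
estimating it with short random vectors, losing a factor $1+O(1/\ell)$ in the
second moment at each step for vectors of length $\ell$, comes
from~\cite{Koana,PSZX}.  For paths, both papers attach a dense random matrix to
every pair of a position and a vertex.  They view the result as a tensor-train
projection~\cite{RR} of the tensor of all determinants and bound its fourth
moment.  They then show separately that a dynamic program evaluates this
projection.

We randomize the additions instead of the variables, which removes three steps
of the proof in~\cite{Koana}.
\begin{itemize}
\item The tensor, its flattenings, and the fourth-moment bound for
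multiplication by a random matrix give way to the variance of a single inner
product (Lemma~\ref{lem:sum}).
\item The estimator is defined and analyzed by the recursion that computes it,
so there is no expansion over monomials to derive and match with the algorithm.
\item Equal monomials are counted with their multiplicity.  The applications
thus need neither noncommuting variables nor a check that all intermediate
coefficients are $0$ or $1$.
\end{itemize}
We keep the moment bound for random determinants.  It follows from the formulas
of~\cite{NRR}, and we include the standard proof by base times height, as used
in~\cite[Sections~2 and~4]{TV}.

Estimating a squared norm with random signs and random positions goes back
to~\cite{AMS,CCF}, and the triangle inequality for moments is used to combine
sketches in~\cite{Ahle}.  Chien, Rasmussen, and Sinclair~\cite{CRS} lowered the
variance of a determinant estimator by replacing signs with noncommuting random
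elements.  The introduction of~\cite{PSZX} also mentions a signed-permutation
construction for coefficient sums of circuits.  We have not compared its details
with ours, and we claim no priority for the use of signed permutations or for
allowing coefficients larger than $1$.  Our contribution is the short proof.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation.  Section~\ref{sec:algorithm} proves
Theorem~\ref{thm:circuit}, first bounding the moments of the estimator and then
its cost.  Section~\ref{sec:applications} treats paths and set packings.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Polynomials and vectors.}
Let $[n]=\{1,\ldots,n\}$.  Our polynomials lie in the commutative ring
$\Z[x_1,\ldots,x_n]$, and a monomial is \emph{multilinear} if no square of a
variable divides it.  For $\tau\in[n]^p$, put
$x_\tau=x_{\tau_1}\cdots x_{\tau_p}$; the empty tuple gives $1$.  The Euclidean
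norm is written $\|\cdot\|$, and $e_1,\ldots,e_k$ are the unit vectors of
$\Z^k$.

\paragraph{Circuits.}
A \emph{homogeneous skew circuit} is an acyclic network of gates.  Each gate $g$
has a degree, computes a polynomial $P_g$, and is one of the following:
\begin{itemize}
\item the constant $1$, of degree $0$, or the constant $0$, of any degree;
\item a product $g=hx_j$, where $\deg g=\deg h+1$;
\item an addition $g=h+h'$, where $\deg g=\deg h=\deg h'$.
\end{itemize}
The polynomial and degree of the circuit are those of its output gate $o$.  We
discard the gates from which $o$ is unreachable and the variables that do not
occur.  In particular, no gate has larger degree than $o$.  Let $d(g)$ be the
largest number of addition gates on a directed path ending at $g$, counting $g$
itself.

\paragraph{Alternating maps.}
A map $F\colon(\Z^k)^p\to\Z^\ell$ is \emph{alternating} if it is linear in each
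argument and changes sign when two arguments are exchanged.  It then vanishes
whenever two arguments are equal.  Its \emph{table} consists of the
$\binom kp\leq2^k$ vectors
\[
  F[I]=F(e_{r_1},\ldots,e_{r_p}),\qquad I=\{r_1<\cdots<r_p\}\subseteq[k].
\]

\section{The algorithm}
\label{sec:algorithm}

\circuitthm*

Fix the circuit.  Let $s$ be its number of gates, let $d=d(o)$ and $N=N(P)$, and
let $\ell\geq1$ be the least power of two with $\ell\geq d$.  Put
$K=(k+1)(k+2)/2$.

We construct an \emph{efficient estimator} of $N$, by which we mean a
nonnegative random variable $Y$ with
\begin{equation}
\label{eq:goal}
  \E Y=N\qquad\text{and}\qquad\E Y^2\leq3KN^2.
\end{equation}
If $N=0$, such a $Y$ is zero.  Otherwise, by Chebyshev's inequality, the mean of
$\lceil12K/\varepsilon^2\rceil$ independent samples is within $\varepsilon N$ of
$N$ with probability at least $3/4$.  By Hoeffding's inequality, the median of
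$O(\log(1/\delta))$ such means is within $\varepsilon N$ of $N$ with probability
at least $1-\delta$.  So we need~\eqref{eq:goal} and a way to sample $Y$ in
$O^*(2^k)$ time.

\subsection{An efficient estimator}

A \emph{random signed shift} is the isometry $U$ of $\mathbb R^\ell$ given by
\[
  (Uv)_a=\xi_a\,v_{a+t}\qquad(a\in[\ell]),
\]
where indices are taken modulo $\ell$, and $t\in[\ell]$ and
$\xi_1,\ldots,\xi_\ell\in\{-1,1\}$ are independent and uniform.

Draw a uniform vector $\sigma_j\in\{-1,1\}^k$ for each variable $x_j$ and a
random signed shift $U_g$ for each addition gate $g$, all independently.  Let
$w=(1,0,\ldots,0)\in\Z^\ell$.  To each gate $g$ we assign a map $F_g$ that takes
a list $y$ of $k-\deg g$ vectors in $\Z^k$ and returns a vector in $\Z^\ell$:
\begin{equation}
\label{eq:def}
  F_g(y)=
  \begin{cases}
    0&\text{if }g=0,\\
    \det(y)\,w&\text{if }g=1,\\
    F_h(\sigma_j,y)&\text{if }g=hx_j,\\
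    F_h(y)+U_gF_{h'}(y)&\text{if }g=h+h'.
  \end{cases}
\end{equation}
The map $F_o$ has no arguments, so it is a single vector.  The estimator is
\[
  Y=\|F_o\|^2/k!.
\]
We need one lemma for the constant $1$ and one for additions.  The first is
classical.

\begin{lemma}
\label{lem:det}
If $z_1,\ldots,z_k\in\{-1,1\}^k$ are independent and uniform, then
$Z=\det(z_1,\ldots,z_k)^2/k!$ satisfies $\E Z=1$ and $\E Z^2\leq K$.
\end{lemma}

\begin{proof}
Let $V_i$ be the squared $i$-dimensional volume of the parallelepiped spanned by
$z_1,\ldots,z_i$, so that $V_0=1$ and $V_k=k!\,Z$.  Condition on
$z_1,\ldots,z_{i-1}$ and put $p=k-i+1$.  If $V_{i-1}=0$, then $V_i=0$.
Otherwise, let $\Pi$ be the orthogonal projection onto the $p$-dimensional space
perpendicular to these vectors.  Volume is base times height, so
\[
  V_i/V_{i-1}=z_i^{\mathsf T}\Pi z_i=p+2\sum_{a<b}\Pi_{ab}\,z_{i,a}z_{i,b}.
\]
The signs $z_{i,a}z_{i,b}$ with $a<b$ have mean zero and are uncorrelated.  The
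ratio therefore has mean $p$ and variance
$4\sum_{a<b}\Pi_{ab}^2\leq2\operatorname{tr}(\Pi^2)=2p$.  Hence
$\E V_i=p\,\E V_{i-1}$ and $\E V_i^2\leq p(p+2)\,\E V_{i-1}^2$.  Multiplying
over $p=1,\ldots,k$ gives $\E V_k=k!$ and $\E V_k^2\leq(k!)^2K$.
\end{proof}

\begin{lemma}
\label{lem:sum}
Fix $u,v\in\mathbb R^\ell$ and let $S=\|u\|^2+\|v\|^2$.  A random signed shift
$U$ satisfies
\[
  \E\|u+Uv\|^2=S\qquad\text{and}\qquad\E\|u+Uv\|^4\leq(1+1/\ell)S^2.
\]
\end{lemma}

\begin{proof}
We have $\|u+Uv\|^2=S+2\sum_a\xi_au_av_{a+t}$.  The second term has mean zero.
Averaging first over the signs and then over $t$, its variance is
\[
  \frac4\ell\sum_{t}\sum_{a}u_a^2v_{a+t}^2
  =\frac{4\|u\|^2\|v\|^2}{\ell}\leq\frac{S^2}{\ell}.\qedhere
\]
\end{proof}

For a gate $g$ and a tuple $\tau\in[n]^{k-\deg g}$, let $\sigma_\tau$ be the
list $(\sigma_{\tau_1},\sigma_{\tau_2},\ldots)$ and put
\[
  Y_{g,\tau}=\|F_g(\sigma_\tau)\|^2/k!,\qquad N_{g,\tau}=N(P_g\,x_\tau).
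\]
One can think of $\tau$ as the variables by which $g$ will be multiplied on its
way to the output.  The tuples $\tau$ appear only in the analysis.

\begin{lemma}
\label{lem:main}
For every gate $g$ and every $\tau\in[n]^{k-\deg g}$,
\[
  \E Y_{g,\tau}=N_{g,\tau}\qquad\text{and}\qquad
  \E Y_{g,\tau}^2\leq K(1+1/\ell)^{d(g)}N_{g,\tau}^2.
\]
\end{lemma}

\begin{proof}
We use induction over the gates.  If $g=0$, or if $g=1$ and $\tau$ has a
repeated entry, then $Y_{g,\tau}=N_{g,\tau}=0$.  If $g=1$ and the entries of
$\tau$ are distinct, then $N_{g,\tau}=1$ and Lemma~\ref{lem:det} applies.

If $g=hx_j$, then $Y_{g,\tau}=Y_{h,(j,\tau)}$, $N_{g,\tau}=N_{h,(j,\tau)}$, and
$d(g)=d(h)$, so the claim is the induction hypothesis for $h$.

Let $g=h+h'$, so that $N_{g,\tau}=N_{h,\tau}+N_{h',\tau}$.  The circuit is
acyclic, so the vectors $F_h(\sigma_\tau)$ and $F_{h'}(\sigma_\tau)$ do not
depend on $U_g$.  Condition on all random choices other than $U_g$, apply
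Lemma~\ref{lem:sum}, and take expectations.  With $S=Y_{h,\tau}+Y_{h',\tau}$,
this gives
\[
  \E Y_{g,\tau}=\E S=N_{g,\tau}\qquad\text{and}\qquad
  \E Y_{g,\tau}^2\leq(1+1/\ell)\,\E S^2.
\]
The two terms of $S$ may be dependent.  Regardless, the triangle inequality in
$L^2$ and the induction hypothesis yield
\[
  \sqrt{\E S^2}\leq\sqrt{\E Y_{h,\tau}^2}+\sqrt{\E Y_{h',\tau}^2}
  \leq\sqrt{K(1+1/\ell)^{d(g)-1}}\;(N_{h,\tau}+N_{h',\tau}).
\]
Squaring completes the induction.
\end{proof}

Take $g=o$ and the empty tuple.  Since $(1+1/\ell)^d\leq(1+1/\ell)^\ell<3$, we
obtain~\eqref{eq:goal}.

\subsection{Computing a sample}

Fix the random choices.  Every $F_g$ is alternating: the determinant is, and the
property survives fixing the first argument, applying a linear map to the
values, and adding.  We compute the tables of these maps in topological order.
The table of $0$ is zero, and the table of $1$ has the single entry $w$.  For
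the other gates, \eqref{eq:def} gives
\begin{align*}
  F_g[I]&=F_h[I]+U_gF_{h'}[I]&&\text{if }g=h+h',\\
  F_g[I]&=\sum_{r\in[k]\setminus I}(-1)^{|I\cap[r]|}\,\sigma_{j,r}\,
    F_h[I\cup\{r\}]&&\text{if }g=hx_j.
\end{align*}
The second line is Laplace expansion: write $\sigma_j=\sum_r\sigma_{j,r}e_r$,
drop the terms with $r\in I$, and move $e_r$ to its sorted position.  Finally,
$Y=\|F_o[\varnothing]\|^2/k!$.

\paragraph{Running time.}
Each table has at most $2^k$ entries, and each entry takes $O(k\ell)$ integer
operations.  One sample thus takes $O(2^kk\ell s)$ operations, where
$\ell\leq2s$.  A product gate multiplies the largest absolute value of a stored
integer by at most $k$, and an addition gate by at most $2$.  Stored integers
are therefore at most $k^k2^d$ in absolute value, and one sample takes
$O^*(2^k)$ time.  All samples have denominator $k!$.  We add their numerators
along balanced binary trees and find the median by linear-time selection, at a
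cost linear in their total bit length.  With
$O(k^2\varepsilon^{-2}\log(1/\delta))$ samples, Theorem~\ref{thm:circuit}
follows.\qed

\section{Applications}
\label{sec:applications}

Both applications use the usual generating polynomial of the problem.

\subsection{Directed paths}

\pathsthm*

\begin{proof}
Let the graph have vertex set $[n]$ and $m$ arcs.  For $v\in[n]$ and
$2\leq i\leq k$, put
\[
  W_{v,1}=1\cdot x_v,\qquad
  W_{v,i}=\Bigl(\sum_{u\to v}W_{u,i-1}\Bigr)x_v,\qquad
  P=\sum_{v\in[n]}W_{v,k},
\]
where an empty sum is the constant $0$ of degree $i-1$.  This is a homogeneous
skew circuit of degree $k$ with $O(k(n+m))$ gates.  Expanding it, $P$ is the sum
of $x_{v_1}\cdots x_{v_k}$ over all walks $(v_1,\ldots,v_k)$.  The multilinear
terms are those of the paths, so $N(P)$ is the number of $k$-paths, and
Theorem~\ref{thm:circuit} applies.
\end{proof}

\subsection{Set packing}

We also recover the set-packing bound of~\cite{Koana}.

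\begin{theorem}
Given sets $E_1,\ldots,E_m$ of size $q\geq1$, an integer $k\geq1$, and
$\varepsilon,\delta\in(0,1)$, the number of ways to choose $k$ pairwise disjoint
sets among them can be estimated up to a factor $1\pm\varepsilon$, with
probability at least $1-\delta$, in $O^*(2^{qk}\varepsilon^{-2}\log(1/\delta))$
time.
\end{theorem}

\begin{proof}
Put $Q_{a,0}=1$ for $0\leq a\leq m$.  For $i\in[k]$, let $Q_{0,i}$ be the
constant $0$ of degree $qi$, and let
\[
  Q_{a,i}=Q_{a-1,i}+Q_{a-1,i-1}\prod_{u\in E_a}x_u\qquad(a\in[m]).
\]
Multiplying by one variable at a time gives a homogeneous skew circuit of degree
$qk$ and polynomial size.  Its output $Q_{m,k}$ has one term for each choice of
$k$ sets, and this term is multilinear precisely when the chosen sets are
pairwise disjoint.  Now use Theorem~\ref{thm:circuit}.
\end{proof}

\end{document}
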